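# Left-Right Husimi Representation of Chaotic Resonance States: Angle Law and Proof of Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left-right Husimi representation of chaotic resonance states has been proposed to become invariant under the closed dynamics in the semiclassical limit, and to factorize into a classical density and universal fluctuations. Using exact resonance states of a chaotic quantum map, we show that the invariance does not hold in general. For generic Anosov maps at the natural and inverse natural decay rates we find the law that replaces it: the classical density converges to an equilibrium state times a power of the sine of the angle between the stable and unstable directions. We then prove the factorization, including the independence of left and right fluctuations, for all resonance states of locally randomized maps with partial escape.

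## I. Introduction

A central problem of quantum chaos in open systems is the semiclassical structure of resonance states. Limits of right resonance states are conditionally invariant measures [1]. Their intensities are conjectured to factorize into such a measure and exponentially distributed fluctuations [2], with the measure selected by a Kullback-Leibler criterion [3]. For locally randomized maps this criterion was derived by assuming a random vector model for the states [3, 4].

Ermann, Carlo, and Saraceno [5] combined left and right states into the left-right Husimi representation (LR-Husimi representation). Lorenz, Möseritz-Schmidt, and Ketzmerick [6] proposed two general properties for it and supported them numerically. One is *quantum invariance*, meaning invariance under the closed dynamics in the semiclassical limit. The other is *factorization* into a classical density and universal fluctuations.

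Three questions remain open in Ref. [6]. The argument for invariance neglects the squeezing of coherent states. Does this error vanish? The factorization is deduced from the conjectures above, assuming also that left and right fluctuations are independent. Can it be proved without these assumptions? Finally, is the classical factor related to the equilibrium states of ergodic theory?

In this paper we obtain three results.

1. Quantum invariance fails in general. It is violated by almost all states in a band of exact resonances of a deterministic chaotic map (Theorem 1).
2. For generic two-dimensional Anosov maps at the natural and inverse natural decay rates, the classical factor converges to $(\sin\theta)^{-\delta}$ times an explicit equilibrium state. Here $\theta$ is the angle between the stable and unstable directions and $0<\delta<1/2$ (Theorem 2).
3. For locally randomized maps with partial escape, the factorization, the selection criterion, and the independence hold for all resonance states simultaneously, with probability exponentially close to one (Theorem 3).

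Section II introduces the representation and the systems. Section III treats invariance and Sec. IV factorization. Section V states what remains open. The Appendix contains the proof of Theorem 2.

## II. Phase space representation of resonance states

### A. Quantum maps

Let $T$ be an area-preserving map of the torus, quantized by a unitary $U_{\rm cl}$ on $\mathbb C^N$ with $h=1/N$. With reflectivity $r$, the map with escape is $U=U_{\rm cl}\,\hat r^{1/2}$. Resonance states are unit vectors with

$$U|R\rangle=\lambda|R\rangle,\qquad \langle L|U=\lambda\langle L|,\qquad |\lambda|^2={\rm e}^{-\gamma}.$$

The coherent state at $x=(q,p)$ is

$$\langle j|\alpha(x)\rangle=(2/N)^{1/4}\sum_{y\in j/N+\mathbb Z}{\rm e}^{-\pi N(y-q)^2+2\pi{\rm i}Npy}. \tag{1}$$

Its norm tends to one uniformly, and $\mathcal A\varphi(x)=\sqrt N\langle\alpha(x)|\varphi\rangle$ is an isometry into $L^2(\mathbb T^2)$. The Husimi representations are

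$$\mathcal H^{\rm R}=|\mathcal AR|^2,\qquad \mathcal H^{\rm L}=|\mathcal AL|^2,\qquad \mathcal H^{\rm LR}=\frac{\sqrt{\mathcal H^{\rm L}\mathcal H^{\rm R}}}{\int\sqrt{\mathcal H^{\rm L}\mathcal H^{\rm R}}\,dx}. \tag{2}$$

On $\mathbb T^4$ we use tensor products. Quantum invariance [6] is the statement that, for fixed regions $A$,

$$\int_A\mathcal H^{\rm LR}dx-\int_{T^{-1}A}\mathcal H^{\rm LR}dx\to0\qquad(N\to\infty). \tag{3}$$

### B. Example systems

**(a) Coupled cat and baker map, full escape.** Let $N$ be divisible by 6. Let $U_1$ quantize a hyperbolic cat map $T_1$. Let $B=F_N^{-1}\,{\rm diag}(F_{N/3},F_{N/3},F_{N/3})$ be the quantum baker map [7], where $F_N$ is the discrete Fourier transform. Let $\Pi$ project onto $q_2\in[1/3,2/3)$, and set

$$U=W(U_1\otimes B)W^{-1}\,\Pi,\qquad W={\rm e}^{2\pi{\rm i}N\kappa(\hat q_1)\chi(\hat q_2)}. \tag{4}$$

The real functions $\kappa,\chi$ are smooth and periodic, $\kappa^2$ is not constant, and $\chi(q)=(q-\frac12)^2/2$ near $q=\frac12$.

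The closed classical map is conjugate to the product of the cat and baker maps, so it is fully chaotic. The saddle is $K=\mathbb T^2\times\{(\frac12,\frac12)\}$, and the dynamics on it is the chaotic map $T_1$.

**(b) Anosov maps, partial escape.** Here $T$ is a smooth area-preserving Anosov diffeomorphism of $\mathbb T^2$, with unstable stretching factor $J(x)$. The reflectivity $r>0$ is smooth, and $\ln r$ is not cohomologous to a constant. We assume the generic non-lattice condition: the sums of $\ln J$ over periodic orbits are not all integer multiples of one number.

**(c) Locally randomized maps, partial escape,** following Refs. [3, 4]. Fix a partition into cells $A_1,\dots,A_n$. Draw an edge $e$ from $e^-=i$ to $e^+=j$ if $A_e=A_i\cap T^{-1}A_j$ has area $m_e>0$. For a vector $k$ on the edges write $k_j=\sum_{e^-=j}k_e$. We call $k\ge0$ a *flow* if also $k_j=\sum_{e^+=j}k_e$. In particular, $m$ is a flow.

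We assume that the graph is strongly connected, that the reflectivity is a constant $r_e>0$ on each edge, and that two cycles have different means of $\ln r$. Put $g_e=r_e{\rm e}^\gamma$. For every $\gamma$ some cycle has $\prod g_e\ne1$, so

$$c_{e^-}=g_e\,c_{e^+}\ \text{ for all }e\quad\Longrightarrow\quad c=0. \tag{5}$$

The same holds for $1/g$.

Let $N_e$ be an integer flow with sum $N$ and $N_e/N\to m_e$. Take an orthogonal decomposition $\mathbb C^N=\bigoplus_eH_e$ with $\dim H_e=N_e$, whose projectors satisfy

$$\|\Pi_e\alpha(x)\|^2\to1_{A_e}(x)\quad\text{in }L^1. \tag{6}$$

To construct one, let $f$ take distinct constant values on the $A_e$, and put $\hat f=\mathcal A^\dagger f\mathcal A$. Then $\int\|(\hat f-f(x))\alpha(x)\|^2dx=\int f^2dx-N^{-1}{\rm tr}\hat f^2+o(1)\to0$. Hence spectral projectors of $\hat f$ satisfy (6), and adjusting their ranks by $o(N)$ preserves it.

The randomized map is

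$$U=V\hat r^{1/2},\qquad \hat r=\sum_er_e\Pi_e,\qquad V=\bigoplus_jV_j, \tag{7}$$

with independent Haar unitaries $V_j:\bigoplus_{e^+=j}H_e\to\bigoplus_{e^-=j}H_e$. Thus $V$ maps $T^{-1}A_j$ to $A_j$ and randomizes within the cell.

## III. Quantum invariance

### A. Exact resonance states violating invariance

**Theorem 1.** *Let $\varphi_1,\dots,\varphi_N$ be an orthonormal eigenbasis of $U_1$. System (a) has $N$ associated biorthogonal pairs of resonance states with $\gamma=\ln3$. Along a density-one subsequence of these pairs, $\mathcal H^{\rm LR}dx$ converges weakly to the probability measure on $K$ proportional to*

$$\big(1+\kappa(q_1)^2\big)^{1/4}\,dq_1\,dp_1. \tag{8}$$

*This measure is not invariant, and (3) fails.*

*Proof.* Let $|Q\rangle=|j=N/2\rangle$ and $|P\rangle=N^{-1/2}\sum_j(-1)^j|j\rangle=F_N^{\pm1}|Q\rangle$. The middle third of $|P\rangle$ is $3^{-1/2}$ times the analogous vector in dimension $N/3$, which $F_{N/3}^{\pm1}$ maps to the central site. Hence

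$$B\Pi|P\rangle=3^{-1/2}|P\rangle,\qquad\langle Q|B\Pi=3^{-1/2}\langle Q|.$$

Since $W$ commutes with $\Pi$ and $\chi(\frac12)=0$, the states

$$R_n=W(\varphi_n\otimes P),\qquad L_n=\varphi_n\otimes Q$$

are exact right and left resonance states. They satisfy $|\langle L_m|R_n\rangle|=N^{-1/2}\delta_{mn}$.

Write $q_2=\frac12+\xi/\sqrt N$ and $p_2=\frac12+\zeta/\sqrt N$. Up to a uniform error $O({\rm e}^{-c\sqrt N})$ in the density,

$$N^{5/2}\,|\langle\alpha|R_n\rangle\langle L_n|\alpha\rangle|\,dx=\sqrt2\,{\rm e}^{-\pi\xi^2}\,|\mathcal A\varphi_n|\,|\mathcal A(f_{\xi\zeta}(\hat q_1)\varphi_n)|\,dx_1d\xi d\zeta, \tag{9}$$

where

$$f_{\xi\zeta}(q_1)=\int{\rm e}^{-\pi(t-\xi)^2+{\rm i}\pi\kappa(q_1)t^2-2\pi{\rm i}\zeta t}dt,\qquad |f_{\xi\zeta}|=\frac{{\rm e}^{-\pi(\zeta-\kappa\xi)^2/(1+\kappa^2)}}{(1+\kappa^2)^{1/4}}.$$

Indeed, for $|\xi|>N^{1/4}$ both sides of (9) are within the stated error of zero. For $|\xi|\le N^{1/4}$, only points $y=\frac12+t/\sqrt N$ with $N\chi(y)=t^2/2$ matter in (1). Poisson summation turns the sum over $t$ into $\sum_{\nu\in\mathbb Z}f_{\xi,\zeta+\nu\sqrt N}$. The terms $\nu\ne0$ are negligible because $|\zeta|\le\sqrt N/2$.

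For Lipschitz periodic $f$, Parseval's identity in $p_1$ gives

$$\|\mathcal A(f(\hat q)\varphi)-f\mathcal A\varphi\|_2^2=\sum_j|\langle j|\varphi\rangle|^2\sqrt{2N}\int|f(j/N)-f(q)|^2{\rm e}^{-2\pi N(q-j/N)^2}dq=O(1/N).$$

For fixed $\xi,\zeta$ we may therefore replace the product of moduli in (9) by $|f_{\xi\zeta}||\mathcal A\varphi_n|^2$, with an error vanishing in $L^1(dx_1)$. By Cauchy-Schwarz, the $x_1$ integral of (9) is at most $\sqrt2\,{\rm e}^{-\pi\xi^2}\sup_{q_1}|f_{\xi\zeta}|$. This bound is integrable, so dominated convergence applies. Moreover,

$$\iint{\rm e}^{-\pi\xi^2}|f_{\xi\zeta}|\,d\xi d\zeta=(1+\kappa^2)^{1/4}.$$

By quantum ergodicity [8], $|\mathcal A\varphi_n|^2dx_1\to dx_1$ along a density-one subsequence. This proves (8). Since $T_1$ is ergodic, no nonconstant density is invariant. Thus (3) fails for $A=D\times\mathbb T^2$ with a suitable disk $D$. ∎

In the plane transverse to $K$, the stable and unstable directions meet at an angle with $\sin\theta=(1+\kappa^2)^{-1/2}$. The density (8) is therefore $(\sin\theta)^{-1/2}$. This identifies the error left uncontrolled in Ref. [6]. Squeezing the coherent states preserves the integral of $\langle\alpha|R\rangle\langle L|\alpha\rangle$, but it changes the integral of the modulus at leading order.

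The states $P,Q$ are single-orbit states of the open baker map; see Ref. [9] for a recent study of such states.

### B. Angle law for the classical factor

Consider system (b), and let $\mathcal P$ denote topological pressure. The natural and inverse natural decay rates are

$$\gamma_{\rm nat}=-\mathcal P(\ln r-\ln J),\qquad\gamma_{\rm inv}=\mathcal P(-\ln r-\ln J).$$

Put $\psi_0=\ln r+\gamma_{\rm nat}$ or $\psi_0=-\ln r-\gamma_{\rm inv}$, respectively. At $\gamma_{\rm nat}$ the left and right conditionally invariant measures are, up to normalization,

$$\mu^{\rm L}=\lim_{n\to\infty}{\rm e}^{\sum_{j=0}^{n-1}\psi_0\circ T^j}dx,\qquad\mu^{\rm R}=\lim_{n\to\infty}{\rm e}^{\sum_{j=1}^{n}\psi_0\circ T^{-j}}dx. \tag{10}$$

At $\gamma_{\rm inv}$ the labels are exchanged, which does not affect what follows.

Let $\varrho_\varepsilon^{\rm L},\varrho_\varepsilon^{\rm R}$ be the convolutions of these measures with an isotropic Gaussian of width $\varepsilon\propto\sqrt h$. The classical factor $\varrho_\varepsilon^{\rm LR}$ of Ref. [6] is the normalized density proportional to $\sqrt{\varrho_\varepsilon^{\rm L}\varrho_\varepsilon^{\rm R}}$.

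**Theorem 2.** *There is a unique $\delta$ with*

$$\mathcal P\big(\tfrac12\psi_0-(1-\delta)\ln J\big)=0, \tag{11}$$

*and $0<\delta<\frac12$. Let $\mu_*$ be the equilibrium state of the potential in (11). As $\varepsilon\to0$ we have $\int\sqrt{\varrho_\varepsilon^{\rm L}\varrho_\varepsilon^{\rm R}}\,dx\sim C\varepsilon^{2\delta}$ with $C>0$, and*

$$\varrho_\varepsilon^{\rm LR}\,dx\longrightarrow\frac{(\sin\theta)^{-\delta}\,d\mu_*}{\int(\sin\theta)^{-\delta}\,d\mu_*}\quad\text{weakly}. \tag{12}$$

*The limit is invariant if and only if $\sin\theta(x)$ is constant.*

The proof is in the Appendix. Theorem 2 concerns the classical factor. It implies that, for a nonconstant angle, resonance states whose $\mathcal H^{\rm LR}$ has the same limit as this factor cannot be quantum invariant. Multiplying by $(\sin\theta)^\delta$ restores invariance and yields an equilibrium state.

For weak escape the effect is small. Expanding the pressure to second order in $\ln r$ gives $\delta\approx\varsigma^2/(8\Lambda)$, where $\varsigma^2$ is the asymptotic variance of $\ln r$ and $\Lambda$ is the Lyapunov exponent. A small exponent may explain why no violation was seen numerically in Ref. [6].

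## IV. Factorization

### A. Factorization of LR-Husimi representation

Consider system (c). Let ${\rm sp}(g)$ be the spectral radius of the weighted Ulam matrix with entries $g_em_e/m_{e^-}$. Define $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$ by

$${\rm sp}(g)={\rm e}^{\gamma-\gamma_{\rm nat}},\qquad{\rm sp}(1/g)={\rm e}^{\gamma_{\rm inv}-\gamma}.$$

The criterion of Ref. [3] selects the positive probability vector $w^{\rm R}$ that

$$\text{maximizes}\quad\sum_em_e\ln\frac{w_e}{w_{e^-}}\quad\text{subject to}\quad w_j=\sum_{e^+=j}g_ew_e. \tag{13}$$

The constraint is conditional invariance. Up to a constant, the objective is minus the Kullback-Leibler divergence of Ref. [3]. Replacing $g$ by $1/g$ defines $w^{\rm L}$. Lemma 1 below shows that both vectors exist and are unique for $\gamma\in[\gamma_{\rm nat},\gamma_{\rm inv}]$. Put $\varrho_\gamma^{\rm R,L}=w_e^{\rm R,L}/m_e$ on $A_e$.

A *test function* is a measurable function $F(x,a)$, $a\in\mathbb R_+^2$, with $F(x,0)$ bounded and

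$$|F(x,a)-F(x,b)|\le C(1+|a|+|b|)\,|a-b|.$$

**Theorem 3.** *For every test function $F$ and $\epsilon>0$ there is $c>0$ such that, for large $N$, the following holds with probability at least $1-{\rm e}^{-cN}$. The decay rate of every resonance is within $\epsilon$ of $[\gamma_{\rm nat},\gamma_{\rm inv}]$. If $\gamma$ is the nearest point of this interval, its states satisfy*

$$\left|\int F\big(x,\sqrt{\mathcal H^{\rm R}},\sqrt{\mathcal H^{\rm L}}\big)dx-\int{\rm E}\,F\Big(x,\sqrt{\varrho_\gamma^{\rm R}\eta^{\rm R}},\sqrt{\varrho_\gamma^{\rm L}\eta^{\rm L}}\Big)dx\right|<\epsilon, \tag{14}$$

*where $\eta^{\rm R},\eta^{\rm L}$ are independent exponential random variables with mean one.*

Taking $F=a_1a_2$ determines the denominator in (2). Bounded test functions then give $\mathcal H^{\rm LR}=\varrho_\gamma^{\rm LR}\eta^{\rm LR}$, with the normalized density $\varrho_\gamma^{\rm LR}\propto\sqrt{\varrho_\gamma^{\rm L}\varrho_\gamma^{\rm R}}$. In every fixed region, the values of $\eta^{\rm LR}$ are asymptotically distributed as $\frac4\pi\sqrt{\eta^{\rm L}\eta^{\rm R}}$. This is the law

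$$P^{\rm LR}(\eta)=\frac{\pi^2}{4}\,\eta\,K_0\!\left(\frac\pi2\eta\right)$$

predicted in Ref. [6].

Independence of left and right eigenvector components is known for matrices with independent identically distributed entries [10]. Here the variance profile must be determined as well, and the unitarity of $V$ couples the two eigenvalue equations.

### B. Construction of LR-measure

For a flow $k$ let $S(k)=-\sum_ek_e\ln(k_e/k_{e^-})$. Define

$$\Psi(g)=\max\Big\{S(k)+S(l)+\sum_ek_e\ln g_e\ :\ k,l\text{ flows},\ k+l=m\Big\}. \tag{15}$$

**Lemma 1.** *Suppose that positive numbers $v_e,y_j$ satisfy*

$$\sum_{e^-=j}v_e\le y_j,\qquad\sum_{e^+=j}g_ev_e\le y_j. \tag{16}$$

*Then*

$$\sum_em_e\ln(v_e/y_{e^-})+\Psi(g)\le0. \tag{17}$$

*For $\gamma\in[\gamma_{\rm nat},\gamma_{\rm inv}]$, equality in (17) holds for exactly one $(v,y)$ up to scale, and this pair saturates (16). For other $\gamma$, no pair saturates both (16) and (17). The same statements hold for $1/g$.*

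*Proof.* For flows with $k+l=m$, replace $\Psi$ in (17) by the expression maximized in (15). By the flow property the result is

$$\sum_el_e\ln\frac{v_e/y_{e^-}}{l_e/l_{e^-}}+\sum_ek_e\ln\frac{g_ev_e/y_{e^+}}{k_e/k_{e^+}}.$$

Both sums are nonpositive by (16) and $\ln t\le t-1$. This proves (17). For any maximizer $(k,l)$, equality holds exactly when

$$v_e\,l_{e^-}=y_{e^-}l_e,\qquad g_ev_e\,k_{e^+}=y_{e^+}k_e\qquad\text{for all }e. \tag{18}$$

Suppose ${\rm sp}(g)\le1$. The Perron vector $y$ and $v_e=y_{e^-}m_e/m_{e^-}$ satisfy (16), so (17) shows that $k=0$ is a maximizer. By (18), equality means $v_e=y_{e^-}m_e/m_{e^-}$. Now pair the second constraint in (16) with the positive left Perron vector. The constraint is saturated at all vertices exactly when ${\rm sp}(g)=1$, and then $y$ is the Perron vector. The case ${\rm sp}(1/g)\le1$ is the same, with $k=m$ and $g_ev_e=y_{e^+}m_e/m_{e^+}$.

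Now suppose both spectral radii exceed one. By the variational principle for the spectral radius, the largest directional derivative in (15) at $k=0$, over flows of unit mass, is $\ln{\rm sp}(g)>0$. So a maximizer has $k\ne0$, and likewise $l\ne0$.

If $k$ had a zero entry, strong connectivity would give an edge with $k_e=0<k_{e^-}$. Moving to $(1-t)k+tm/2$ gains order $t\ln(1/t)$ on this edge. Every other term is concave and loses at most $O(t)$. Hence $k>0$, and likewise $l>0$.

The gradient in (15) is therefore orthogonal to all signed flows, so it has the form $\ln(b_{e^+}/b_{e^-})$. With $a_j=b_jk_j/l_j$ this reads $k_e/l_e=g_ea_{e^-}/b_{e^+}$. Then $v_e=a_{e^-}l_e$ and $y_j=a_jl_j$ solve (18). Conversely, (18) saturates (16) and fixes all ratios $y_{e^+}/y_{e^-}$, which gives uniqueness. For $1/g$ the flows $k,l$ are exchanged, and the solution is $v_e=k_e/a_{e^-}$. ∎

For $\gamma_{\rm nat}<\gamma<\gamma_{\rm inv}$ we have found $w_e^{\rm R}\propto a_{e^-}l_e$ and $w_e^{\rm L}\propto k_e/a_{e^-}$. Hence

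$$\mu_\gamma^{\rm LR}(A_e)=\int_{A_e}\varrho_\gamma^{\rm LR}dx\ \propto\ \sqrt{k_e\,(m_e-k_e)}. \tag{19}$$

The LR-measure is the geometric mean of two invariant flows whose sum is the Liouville flow.

### C. Joint profile of left and right states

Below, $\gamma$ ranges over a compact interval containing $[-\ln r_{\max},-\ln r_{\min}]$, and hence all decay rates, in its interior. Constants $c,C>0$ do not depend on $\gamma$ or $N$.

For unit vectors $\phi,\phi'$, let

$$M_e=\begin{pmatrix}w_e&o_e\\ \bar o_e&w_e'\end{pmatrix}$$

be the Gram matrix of $\Pi_e\phi,\Pi_e\phi'$. Put $D_e={\rm diag}(g_e^{1/2},g_e^{-1/2})$ and

$$M_j=\sum_{e^-=j}M_e,\qquad\tilde M_j=\sum_{e^+=j}D_eM_eD_e.$$

We call $(\gamma,M)$ *balanced* if $M_j=\tilde M_j$ for all $j$. The eigenvalue equations are $X_\lambda R=0$ and $X'_\lambda L=0$, where

$$X_z=1-z^{-1}V\hat r^{1/2},\qquad X_z'=1-\bar z\,V\hat r^{-1/2}. \tag{20}$$

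Since each $V_j$ preserves Gram matrices, the data of every pair $(R,L)$ are balanced.

For balanced data with all $M_e>0$, define

$$p_e=\frac{\det M_e}{\det M_{e^-}}\in(0,1],\qquad I=\sum_em_e\ln p_e+\Psi(g)+\Psi(1/g).$$

Let $\mathcal Z$ be the set of data with $\gamma\in[\gamma_{\rm nat},\gamma_{\rm inv}]$ and $M_e={\rm diag}(w_e^{\rm R},w_e^{\rm L})$.

**Lemma 2.** *(i) If balanced data satisfy $M_e\ge pM_{e^-}$ for all $e$, with $0<p\le1$, then $\det M_e\ge cp^C$.*

*(ii) We have $I\le0$, with equality exactly on $\mathcal Z$. This set is compact, and $\sup I<0$ outside any neighborhood of it.*

*Proof.* (i) Iterate $M_{e^+}\ge pD_eM_{e^-}D_e$ along paths. The diagonal entries and the normalization give $w_j,w_j'\ge cp^C$ at every vertex.

The assumption on cycles provides a closed path through $j$, of bounded length $\ell$, whose product $a=\prod g_e$ satisfies $|\ln a|\ge c$. Adding the inequality for this path to $M_j\ge p^\ell M_j$ gives

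$$2M_j\ge p^\ell\begin{pmatrix}(1+a)w_j&2o_j\\2\bar o_j&(1+a^{-1})w_j'\end{pmatrix}.$$

The last matrix has determinant at least $(a+a^{-1}-2)w_jw_j'$. This proves (i).

(ii) Put $v_e=w_e'-|o_e|^2/w_e$ and $y_j=w_j'-|o_j|^2/w_j$. Cauchy-Schwarz and balance give

$$\sum_{e^-=j}v_e\le y_j,\qquad\sum_{e^+=j}v_e/g_e\le y_j. \tag{21}$$

With $c_j=o_j/w_j$, equality throughout (21) requires $o_e/w_e=c_{e^-}=g_ec_{e^+}$. By (5), this forces $o=0$. Now

$$I=\Big[\sum_em_e\ln\frac{w_e}{w_{e^-}}+\Psi(g)\Big]+\Big[\sum_em_e\ln\frac{v_e}{y_{e^-}}+\Psi(1/g)\Big],$$

and Lemma 1 makes both brackets nonpositive. The first vanishes exactly when $\gamma\in[\gamma_{\rm nat},\gamma_{\rm inv}]$ and $w=w^{\rm R}$. The second then vanishes exactly when (21) is saturated and $v\propto w^{\rm L}$, that is, when $o=0$ and $w'=w^{\rm L}$.

Finally, $0<M_e\le M_{e^-}$ implies $M_e\ge p_eM_{e^-}$. By (i), the set $\{I\ge-1\}$ is a compact set of positive definite data, on which $I$ is continuous. The remaining claims follow. ∎

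**Lemma 3.** *For every neighborhood of $\mathcal Z$ there is $c>0$ such that, for large $N$, the data of all resonances lie in it with probability at least $1-{\rm e}^{-cN}$.*

The proof is a first-moment count of Kac-Rice type. See Ref. [11] for this approach to non-Hermitian eigenvectors.

*Proof. Step 1: almost sure nondegeneracy.* Replace each edge by $N_e$ copies. An Eulerian circuit of this multigraph defines an admissible permutation matrix $V$. For it, $U$ is a weighted $N$-cycle and has simple spectrum. The discriminant is real analytic in $V$, so the spectrum is almost surely simple.

Next fix the ranks $a_e$ of $M_e$ and $b_j$ of $M_j$, so that $a_e\le b_{e^-}$. Triples $(\lambda,R,L)$ with these ranks form a semialgebraic set of real dimension at most $2\sum_ea_eN_e+C$. Each triple prescribes $V_j$ on a subspace of dimension $b_j$, a condition of codimension $2b_jN_j-b_j^2$. The corresponding matrices $V$ thus have codimension at least

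$$2\sum_eN_e(b_{e^-}-a_e)-C.$$

For large $N$ this is positive unless $a_e=b_{e^-}$ for all $e$. In that case $M_e\ge pM_{e^-}$ for some $p>0$. By Lemma 2(i), all $M_e$ are almost surely positive definite.

*Step 2: cofactors.* Fix $\beta>0$. We claim that, outside an event of exponentially small probability,

$$\|{\rm adj}X_z\|^2\,\|{\rm adj}X_z'\|^2\le\Omega(z):={\rm e}^{N[\Psi(g)+\Psi(1/g)-2S(m)+2\beta]} \tag{22}$$

for all $z$ with $|z|^2={\rm e}^{-\gamma}$ in our range.

Use a basis adapted to the $H_e$. Each entry of ${\rm adj}X_z$ is a polynomial in $1/z$. Its coefficients are signed sums of minors of $U$ whose row set is determined by the column set and differs from it in at most one index. Let $K_e$ count the column indices in $H_e$, and here let $K_j=\sum_{e^+=j}K_e$. A nonzero minor factorizes into minors of the $V_j$, and $K$ is then a flow up to a bounded error.

By Schur orthogonality for exterior powers, distinct nonzero minors of $V$ are orthogonal and have mean square $\prod_j\binom{N_j}{K_j}^{-1}$. So each term of the polynomial has mean square at most

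$$\sum_K\frac{\prod_e\binom{N_e}{K_e}g_e^{K_e}}{\prod_j\binom{N_j}{K_j}}\le{\rm e}^{N[\Psi(g)-S(m)+o(1)]}.$$

The inequality follows from Stirling's formula, since there are polynomially many $K$ and limit points of $K/N$ are flows. Markov's inequality for the at most $N^3$ coefficients gives a bound for all $z$ at once. The same argument for $V\hat r^{-1/2}$ proves (22).

*Step 3: each resonance occupies a definite volume.* Let $\mathcal O$ be an open, relatively compact set of positive definite data, invariant under a common phase rotation of the $o_e$. With uniform probability measures on the unit sphere, put

$$Z_\tau=\int d^2z\,d\phi\,d\phi'\ \Omega(z)\ 1\big\{(\gamma,M)\in\mathcal O,\ \|X_z\phi\|\le\tau,\ \|X_z'\phi'\|\le\tau\big\}.$$

The projection of a uniform unit vector onto a complex hyperplane is uniform in the unit ball. Therefore, if $X$ has rank $N-1$ and $\tau$ is small, the set $\|X\phi\|\le\tau$ has measure $\tau^{2N-2}/\|{\rm adj}X\|^2$.

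For a resonance with data in $\mathcal O$, restrict the integral to

$$|z-\lambda|\le\tau/N^2,\qquad\|X_\lambda\phi\|,\ \|X'_\lambda\phi'\|\le\tau(1-1/N).$$

For large $N$ and small $\tau$, these regions lie in the domain of integration and are disjoint for different resonances. On the event (22), the number $\mathcal N(\mathcal O)$ of such resonances therefore obeys

$$\mathcal N(\mathcal O)\le CN^4\liminf_{\tau\to0}\tau^{2-4N}Z_\tau. \tag{23}$$

*Step 4: the mean volume.* Let $\xi_1,\dots,\xi_n$ be independent and uniform on spheres of radii $s_j$ in $\mathbb C^{d_j}$, and put $d=\sum d_j$. For any centers $u_j$,

$${\rm Prob}\Big(\sum_j\|\xi_j-u_j\|^2\le\tau^2\Big)\le C\,\frac{\prod_j(d_j-1)!}{(d-n)!}\prod_j(\tau/s_j)^{2d_j-1}. \tag{24}$$

Indeed, the components orthogonal to the $u_j$ are uniform in balls, and jointly they must lie in a ball of radius $\tau$ in $\mathbb C^{d-n}$. The independent phase of each remaining component contributes at most $C\tau/s_j$.

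Fix $(z,\phi,\phi')$. Apply (24) to the condition on $X_z\phi$, with $d_j=N_j$ and $s_j^2=(\tilde M_j)_{11}$. Condition on these image vectors, and apply it to $X_z'\phi'$, with $d_j=N_j-1$ and $s_j^2=\det\tilde M_j/(\tilde M_j)_{11}$. Both conditions hold with probability at most

$$N^C\,\tau^{4N-4n}\Big(\frac{\prod_jN_j!}{N!}\Big)^2\prod_j(\det\tilde M_j)^{-N_j}. \tag{25}$$

This probability vanishes unless $\|M_j-\tilde M_j\|\le C\tau$ for all $j$. By (5), balance imposes $n$ independent homogeneous linear conditions on $w$ and $n$ on $w'$, uniformly in $\gamma$. It imposes $n-1$ independent complex conditions on $o$. The allowed $M$ thus have volume at most $C\tau^{4n-2}$. The normalizations $\sum w_e=\sum w'_e=1$ do not affect this bound, as one sees by taking cones over the two simplices.

The density of $M$ is the complex Wishart density conditioned on unit norms,

$$(N-1)!^2\prod_e\frac{(\det M_e)^{N_e-2}}{\pi\,(N_e-1)!\,(N_e-2)!}. \tag{26}$$

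Combine (23), (25), and (26) with Fatou's lemma and $\prod_jN_j!/\prod_eN_e!={\rm e}^{NS(m)+o(N)}$. This yields

$${\rm E}\big[\mathcal N(\mathcal O);\,(22)\text{ holds}\big]\le{\rm e}^{2\beta N+o(N)}\sup\ {\rm e}^{N[\Psi(g)+\Psi(1/g)]}\prod_e\frac{p_e^{N_e}}{(\det M_e)^2},$$

where the supremum is over balanced data in $\overline{\mathcal O}$. By Lemma 2(i), the last product is at most $C\prod_ep_e^{N_e-C}$. The bound becomes

$$\exp\Big(N\big[(1-o(1))\sup I+2\beta+o(1)\big]\Big),$$

with error terms independent of $\mathcal O$.

Exhaust the positive definite data at more than a fixed distance from $\mathcal Z$ by such sets $\mathcal O$. There $\sup I<0$ by Lemma 2(ii). Choosing $\beta$ small and using Step 1 completes the proof. ∎

### D. Distribution of LR-fluctuations

*Proof of Theorem 3.* Lemma 3 gives the statement on decay rates. Since $\mathcal Z$ is compact, $w^{\rm R}$ and $w^{\rm L}$ are continuous in $\gamma$ and bounded away from zero.

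Let $Y=\bigoplus_eY_e$ with independent Haar unitaries on the $H_e$. Then $YUY^{-1}$ has the same law as $U$, and its resonance states are $YR,YL$. It thus suffices to prove (14) for these states, with $U$ fixed in the event of Lemma 3.

The first integral in (14) is a Lipschitz function of the two unit vectors, uniformly in $N$. This follows from Cauchy-Schwarz and the isometry of $\mathcal A$. By Gram-Schmidt in each $H_e$, we may therefore assume, at arbitrarily small cost, that the data lie exactly in $\mathcal Z$.

For $x\in A_e$, the contributions of the other edges to $\mathcal AYR$ and $\mathcal AYL$ vanish in integrated mean square, by (6). The contribution of $e$ has the law of

$$\sqrt N\,\|\Pi_e\alpha(x)\|\,\Big(\sqrt{w_e^{\rm R}}\,(Y_e)_{11},\ \sqrt{w_e^{\rm L}}\,(Y_e)_{12}\Big).$$

Two entries of a Haar unitary, scaled by $\sqrt{N_e}$, converge with all moments to independent standard complex Gaussians. Hence the mean over $Y$ of the first integral in (14) converges to the second, uniformly in $\gamma$.

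A function on $\prod_eU(N_e)$ with bounded Lipschitz constant in the Hilbert-Schmidt metric deviates from its mean by more than $t$ with probability at most $2{\rm e}^{-ct^2\min N_e}$ [12]. A union bound over the $N$ resonances finishes the proof. ∎

## V. Summary and Outlook

Quantum invariance of the LR-Husimi representation is false in general, because the representation is sensitive to the angle between the stable and unstable directions. For non-lattice Anosov maps at $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$, this is the only obstruction for the classical factor: after the weight $(\sin\theta)^{-\delta}$ is removed, its limit is an equilibrium state. Factorization, the selection criterion, and left-right independence all hold for locally randomized maps, where the LR-measure is given by (19).

The results have the following limits. The quantum counterexample has a four-dimensional phase space, a case in which Ref. [6] also expects invariance. In two dimensions we prove non-invariance only for the classical factor. Theorem 3 uses a fixed partition and an ensemble without time-reversal symmetry.

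Factorization for deterministic maps remains open. So does the fine-partition limit of (15), which is a natural route to an angle law at intermediate decay rates.

## Appendix: Proof of the angle law

We use the standard theory of equilibrium states [13]. The mixing argument in part 3 follows ideas from renewal theory and scenery flows for fractals [14].

### 1. The exponent

The pressure in (11) is continuous and strictly increasing in $\delta$. At $\delta=0$ its potential is the average of $\psi_0-\ln J$ and $-\ln J$. Both have pressure zero and they are not cohomologous, so strict convexity makes the pressure negative. At $\delta=\frac12$, the pressure is at least half the entropy of the equilibrium state of $\psi_0-\ln J$, which is positive. Hence $0<\delta<\frac12$. Put

$$\psi_*=\tfrac12\psi_0+\delta\ln J.$$

### 2. Measures on leaves

Let $\psi$ be Hölder with $\mathcal P(\psi-\ln J)=0$, as is true for $\psi_0$ and $\psi_*$. On unstable leaves with arclength $\ell$, for positive continuous $f$,

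$${\rm e}^{\sum_{j=0}^{n-1}\psi\circ T^j}\,(f\circ T^n)\,d\ell\ \longrightarrow\ c(f)\,\nu_\psi^{\rm u}\quad\text{weakly}, \tag{A1}$$

where $c(f)>0$ does not depend on the leaf and $c(1)=1$. This is the Ruelle-Perron-Frobenius theorem in Markov coordinates. Arclength has a continuous positive density with respect to the eigenmeasure of $-\ln J$, so the left side is computed by iterating the transfer operator of $\psi-\ln J$, whose leading eigenvalue is one.

Unit segments have $\nu_\psi^{\rm u}$-mass bounded above and below, and

$$\nu_\psi^{\rm u}(dy)={\rm e}^{\psi(y)}J(y)^{-1}\,\nu_\psi^{\rm u}(d(Ty)). \tag{A2}$$

Define $\nu_\psi^{\rm s}$ on stable leaves in the same way, using $\sum_{j=1}^n\psi\circ T^{-j}$.

Both foliations are $C^1$ [15]. In a small box, take product coordinates $(u,s)$ given by arclength on the two leaves through its center. Write $\simeq$ for equality up to factors tending uniformly to one as the box shrinks. Then

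$$dx\simeq\sin\theta\,du\,ds,\qquad|x-x'|^2\simeq\Delta u^2+\Delta s^2+2\cos\theta\,\Delta u\,\Delta s. \tag{A3}$$

Differences of forward sums along a short stable leaf converge uniformly and are small. The same holds for backward sums along a short unstable leaf. So the leaf measures vary continuously with the leaf, and

$$\mu^{\rm L}\simeq\sin\theta\ \nu_{\psi_0}^{\rm u}(du)\,ds,\qquad\mu^{\rm R}\simeq\sin\theta\ du\,\nu_{\psi_0}^{\rm s}(ds),\qquad\mu_*\simeq C\sin\theta\ \nu_{\psi_*}^{\rm u}(du)\,\nu_{\psi_*}^{\rm s}(ds), \tag{A4}$$

with $C$ independent of the box. For the last formula, the limit of $\exp(\sum_{j=-m}^{n}\psi_*\circ T^j)\,dx$ as $m,n\to\infty$ has this local form and is invariant. By (A2) it has the Gibbs property for $\psi_*-\ln J$, so it is a multiple of $\mu_*$.

### 3. The square root on one leaf

Let $G_\sigma$ be the normalized one-dimensional Gaussian of width $\sigma$, and let $d$ be distance along the leaf. Put

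$$B_\psi^{\rm u}(x,\sigma)=\int G_\sigma(d(x,y))\,\nu_\psi^{\rm u}(dy).$$

We claim that, with a constant $c>0$ independent of the leaf,

$$\sigma^{-\delta}\sqrt{B_{\psi_0}^{\rm u}(x,\sigma)}\ d\ell(x)\longrightarrow c\,\nu_{\psi_*}^{\rm u}\qquad(\sigma\to0). \tag{A5}$$

Iterating (A2) bounds $B_\psi^{\rm u}$ below by a power of $\sigma$, so distances above $\sigma^{9/10}$ are negligible. On the remaining segment use (A2) and $d(Tx,Ty)=J(x)\,d(x,y)+O(d(x,y)^2)$. For some $\beta>0$ this gives

$$B_\psi^{\rm u}(x,\sigma)={\rm e}^{\psi(x)}B_\psi^{\rm u}(Tx,J(x)\sigma)\,\big(1+O(\sigma^\beta)\big).$$

By the choice of $\psi_*$, the continuous function $\Phi=\sigma^{-\delta}\sqrt{B_{\psi_0}^{\rm u}}/B_{\psi_*}^{\rm u}$ therefore satisfies

$$\Phi(x,\sigma)=\Phi(Tx,J(x)\sigma)\,\big(1+O(\sigma^\beta)\big). \tag{A6}$$

Iterate until $\sigma$ reaches a fixed size. The errors are summable, so $\Phi$ is bounded above and below for $\sigma\le1$.

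The leaf average $\bar\Phi(y,\sigma)=\int G_\sigma(d(x,y))\Phi(x,\sigma)\,d\ell(x)$ also satisfies (A6). For a continuous function $F$ of compact support on the leaf, Fubini's theorem gives

$$\int F\,\sigma^{-\delta}\sqrt{B_{\psi_0}^{\rm u}}\,d\ell=\int F\,\bar\Phi(\cdot,\sigma)\,d\nu_{\psi_*}^{\rm u}+o(1). \tag{A7}$$

By (A6), the limit

$$\Phi_\infty(y,t)=\lim_{n\to\infty}\bar\Phi\Big(T^{-n}y,\ {\rm e}^{-t}\prod_{j=1}^nJ(T^{-j}y)^{-1}\Big)$$

exists and is continuous and positive. It differs from $\bar\Phi(y,{\rm e}^{-t})$ by $O({\rm e}^{-\beta t})$ as $t\to\infty$, and it obeys $\Phi_\infty(y,t)=\Phi_\infty(Ty,t-\ln J(y))$.

Thus $\Phi_\infty$ is a continuous function on the suspension of $T$ with roof $\ln J$, which is cohomologous to a positive function. A suspension flow with a Hölder non-lattice roof over a Hölder equilibrium state is mixing [16]. Mixing and uniform continuity in $t$ give, for bounded measurable $F_1$ and $\Delta$,

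$$\int F_1(y)\,\Phi_\infty(y,t+\Delta(y))\,d\mu_*\to c\int F_1\,d\mu_*\qquad(t\to\infty), \tag{A8}$$

where $c$ is the mean of $\Phi_\infty$ on the suspension.

Thicken a short unstable segment to a box, with projection $\pi$ along stable leaves. On the box choose

$$\Delta(y)=\sum_{j\ge0}\big[\ln J(T^jy)-\ln J(T^j\pi y)\big].$$

Contraction along stable leaves gives $\Phi_\infty(y,t+\Delta(y))-\Phi_\infty(\pi y,t)\to0$ uniformly. By (A4), the projection of $\mu_*$ from the box has a density $\omega$ with respect to $\nu_{\psi_*}^{\rm u}$ that is bounded above and below. Take $F_1=(F/\omega)\circ\pi$ on the box and zero elsewhere. Then (A7) and (A8) prove (A5).

### 4. The angle

By area preservation, $T^{-1}$ stretches the stable direction at $Tx$ by $J(x)\sin\theta(Tx)/\sin\theta(x)$. Applying part 3 to $T^{-1}$ therefore gives the stable analogue of (A5), with $\psi_*$ replaced by

$$\psi_*+\delta\,(\ln\sin\theta\circ T-\ln\sin\theta).$$

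In backward sums the added term telescopes to $\delta\ln\sin\theta(x)-\delta\ln\sin\theta(T^{-n}x)$. By (A1), the second term only changes a constant. Hence

$$\sigma^{-\delta}\sqrt{B_{\psi_0}^{\rm s}(x,\sigma)}\ d\ell(x)\longrightarrow c'\,(\sin\theta)^\delta\,\nu_{\psi_*}^{\rm s}. \tag{A9}$$

Now convolve the first two measures in (A4) with the isotropic Gaussian of width $\varepsilon$. Contributions from outside a slightly larger box are exponentially small. By (A3), integrating out the smooth coordinate leaves a one-dimensional Gaussian of width $\varepsilon/\sin\theta$.

More precisely, up to factors $\simeq1$, the density $\varrho_\varepsilon^{\rm L}$ is bounded above and below by $B_{\psi_0}^{\rm u}(u,\sigma_\pm)$, with two widths $\sigma_\pm\simeq\varepsilon/\sin\theta$ that are constant in the box. The same holds for $\varrho_\varepsilon^{\rm R}$ with $B_{\psi_0}^{\rm s}(s,\sigma_\pm)$.

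By (A3)–(A5) and (A9), the measures $\varepsilon^{-2\delta}\sqrt{\varrho_\varepsilon^{\rm L}\varrho_\varepsilon^{\rm R}}\,dx$ have bounded mass, and in the box every weak limit is

$$\simeq cc'\,(\sin\theta)^{-2\delta}\,(\sin\theta)^{\delta}\,\sin\theta\ \nu_{\psi_*}^{\rm u}(du)\,\nu_{\psi_*}^{\rm s}(ds)\simeq C'\,(\sin\theta)^{-\delta}\,\mu_*.$$

The constant $C'$ does not depend on the box, and the boxes may be arbitrarily small. This proves (12) and the asymptotics of the normalization.

Finally, $\mu_*$ is ergodic with full support, and $\sin\theta$ is continuous. So the limit is invariant exactly when $\sin\theta$ is constant. ∎
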